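# Critical collapse of ultra-relativistic fluids: damping of aspherical deformations at all high multipole orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study aspherical perturbations of the self-similar critical solution of a fluid with $P=\kappa\rho$, $0<\kappa<1$. Apart from the axial velocity modes, their damping or growth is known only numerically, for angular numbers $\ell\le5$. From three qualitative properties of the critical solution we prove that it traps neither light nor sound. We deduce that every aspherical mode $e^{\lambda T}$ with $\ell\ge2$ satisfies $\mathrm{Re}\,\lambda\le C_0-c_0(\ell+|\mathrm{Im}\,\lambda|)$, with positive constants that depend only on the background. The linear dependence on $\ell$ is optimal. Only finitely many such modes can grow, even for stiff equations of state, and every smooth linear perturbation has an asymptotic expansion in modes. Nonlinear evolutions that converge exponentially to the critical solution oscillate, at leading order, with the linear frequencies and damping rates.

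## I. Introduction

Near the threshold of black-hole formation, gravitational collapse becomes universal and self-similar, as Choptuik discovered for a scalar field [1]. Evans and Coleman found the same behavior for a radiation fluid [2], and Refs. [3,4] extended it to
$$P=\kappa\rho .\tag{1}$$
The threshold is governed by a continuously self-similar solution with one growing spherical mode, whose growth rate fixes the exponent in the mass scaling law. This explanation survives without spherical symmetry only if no aspherical mode grows.

Gundlach [5] examined modes $e^{\lambda T}$, where $T=-\log(\tau_*-\tau)$, $\tau$ is central proper time and $\tau_*$ is the time of the singularity. He solved the axial velocity sector exactly and the other sectors numerically, for $\ell\le5$. He found no growing aspherical mode for $1/9<\kappa\lesssim0.49$, and several for stiffer fluids.

Celestino and Baumgarte [6], extending Ref. [7], confirmed the damping or growth of the polar $\ell=2$ mode in nonlinear simulations. They also found its frequency and rate to be nearly independent of the size of the deformation. Their analysis assumes that higher multipoles decay faster. According to recent reviews [8,9], the evidence is still numerical, and further growing modes have not been excluded.

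A computation at finitely many $\ell$ cannot settle this question. If the solution had a stable circular orbit of light or sound, one would expect waves of large $\ell$ to be held there and amplified as the orbit shrinks. In this paper we prove that there is no such orbit, and that the damping rate grows at least linearly with $\ell$ and with the frequency. The result covers both parities, and gravitational waves, sound and vorticity together.

Gaining decay by taking many derivatives is an established idea. It underlies the red-shift estimates for black holes [10,11] and the repulsivity conditions for imploding gases [12–14]. Barrier arguments for self-similar Einstein–Euler solutions appear in Ref. [15], and resonance-free regions for analytic nontrapping scalar problems are classical (see Ref. [16]). Our contributions are the proof of nontrapping for the critical solution, and one energy estimate for all three propagation speeds that remains effective with a number of derivatives proportional to $\ell$.

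Section II states the properties of the critical solution that we use. Section III sets up the equations, Section IV contains the results and proofs, and Section V discusses their scope. We set $G=c=1$.

## II. The critical solution

Let $0<\kappa<1$ and $\alpha=(1-\kappa)/(1+\kappa)$. On slices orthogonal to the fluid velocity $u$, a spherical self-similar metric takes the form
$$g=\Theta^2\left[-dT^2+(ds-W\,dT)^2+R^2d\Omega^2\right],\qquad u=\Theta^{-1}D,\quad D=\partial_T+W\partial_s .\tag{2}$$
Here $\Theta=e^{-T}\Theta_0(s)$, and $W$ and $R$ depend only on $s$. The areal radius is $r=\Theta R$. At the center $s=0$ we have $\Theta=\tau_*-\tau$.

The past sound cone of the singularity is the first surface on which $W^2=\kappa$, and its past light cone is the first on which $W=1$. We write $\mathcal C$ for the closed region inside the light cone with $T\ge0$. The radial and tangential stretching rates of the flow are
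$$p=W',\qquad q=WR'/R .$$
A subscript $s$ denotes a value on the sound cone. We assume the following.

* **(H1)** The solution is analytic, with $\rho>0$, from a regular center to slightly beyond the light cone. Its central density exceeds the Friedmann value $[6\pi(1+\kappa)^2(\tau_*-\tau)^2]^{-1}$, so that the density peaks at the center.
* **(H2)** Away from the center, the radial velocity $u(r)$ has at most one zero up to and including the sound cone. If $\kappa>5/8$, it has none strictly inside the sound cone.
* **(H3)** $p_s>\max(\alpha,1/3)$.

The critical solution is known numerically, and we take these properties from the published constructions. It is the analytic, centrally peaked solution whose velocity has exactly one zero [2,3,17]. That zero lies outside the sound cone for $\kappa\gtrsim0.61$ [17].

We show below how (H3) follows from the type of the sonic point. That point is a saddle for $\kappa\lesssim0.41$, which means $p_s>1$. For $0.41\lesssim\kappa\lesssim0.89$ it is a node crossed in the secondary direction, which means $p_s>1/2$ [4,17,18]. In the remaining interval $p_s$ runs from $1/2$ to the stiff-fluid value $1-0.577=0.423$ implied by Ref. [19]. There we infer (H3) from these two end values only.

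No other numerical information enters the proofs.

## III. Basic equations and method

### A. Formalism

Let $e=\Theta^{-1}\partial_s$. Let $M$ be the mass function, $a=e(\ln\Theta)$ the acceleration and $\mathcal H$ the radial expansion rate. The Misner–Sharp equations [20] are
$$\begin{aligned}
e(M)&=4\pi\rho r^2e(r), & u(M)&=-4\pi Pr^2u(r),\\
e(u(r))&=\mathcal H\,e(r), & u(u(r))&=a\,e(r)-M/r^2-4\pi Pr,\\
e(P)&=-(\rho+P)a, & u(\rho)&=-(\rho+P)\left(\mathcal H+2u(r)/r\right).
\end{aligned}$$
A dot will denote $W\partial_s$. Define $X,Y,z,E$ by
$$X=W^2,\qquad Y=-(\ln\rho)^{\cdot},\qquad (\ln r)^{\cdot}=\frac{z+\kappa}{1+\kappa},\qquad E=2\pi(1+\kappa)^2\Theta^2\rho ,$$
and abbreviate $\zeta=2z/(1+\kappa)$ and $G=(z+\kappa)(3z-1)/(1+\kappa)$. Since $u(r)=R(z-1)/(1+\kappa)$, the fluid falls inward where $z<1$.

The Euler equation gives $(\ln\Theta)^{\cdot}=\kappa Y/(1+\kappa)$. Inserting $\Theta\mathcal H=p-1+(\ln\Theta)^{\cdot}$ into the energy equation then yields
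$$p=1-\zeta+\alpha Y,\qquad q=\frac{z+\kappa-\kappa Y}{1+\kappa}.\tag{3}$$
Equivalently, $WR^2\Theta_0^{3-1/\kappa}$ has derivative $\frac{1+3\kappa}{1+\kappa}R^2\Theta_0^{3-1/\kappa}$, so $W>0$ for $s>0$.

Because $\partial_TM=-M$, the mass equations give $M=4\pi\rho r^3z$ and the first equation below. Because $u(r)$ is independent of $T$, we have $u(u(r))=W\mathcal H e(r)$, which gives the last:
$$\dot z=Yz-G,\qquad \dot E=-\alpha YE,\qquad \dot X=2pX,\qquad (\kappa-X)Y=2X(E-z).\tag{4}$$
At the center $X=Y=0$ and $z=1/3$, and (H1) says that $E>1/3$ there.

Set $F=\alpha Y^2+(1-2\zeta)Y+G$. Differentiating the last equation in (4) and using (3), we find
$$(\kappa-X)\left(\dot Y-2pY+\alpha Y^2\right)=2XF,\tag{5}$$
$$\dot p=(\alpha-p)Y+\frac{2\kappa(1-X)}{(1+\kappa)(\kappa-X)}\,F,\tag{6}$$
$$\alpha F=(p-\alpha)(p+\alpha-1)-(z-1)\,\frac{(1+3\kappa)z-3\kappa(1-\kappa)}{(1+\kappa)^2}.\tag{7}$$
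The last fraction is positive for $z>1/3$.

On the sound cone $F=0$, so the two possible values of $p_s$ add up to one. Multiplied by $-2\kappa$, they are the eigenvalues of the desingularized system (4). This gives the correspondence used in Section II. As a check, the degenerate node of Ref. [4] has $\kappa=0.88962$ and velocity $W(z-1)/(z+\kappa)=-0.18696$. This corresponds to $z=0.6874$, for which (7) has the double root $p=1/2$.

The effective potential for light rays in (2) is $(1-X)/R^2$. Its dot derivative is $-2J/R^2$, where
$$J=pX+q(1-X).$$
With $K=2XE$ and $I=(1+\kappa)J$, Eqs. (3) and (4) give
$$I=\kappa+z-X(3z-1)-(\kappa-X)Y=\kappa+z+X(1-z)-K,\tag{8}$$
$$(1+\kappa)\dot I=(z+\kappa)(3z-2-\kappa)+X(3z-1)(1-z)+I\left[(1-\kappa)Y+3+\kappa-6z\right],\tag{9}$$
$$\left(\ln Kz^{-\alpha}\right)^{\cdot}=\frac{(1-z)\left[(1+7\kappa)z-\kappa(1-\kappa)\right]}{(1+\kappa)^2z}.\tag{10}$$

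### B. Linear perturbations

We introduce isotropic Cartesian coordinates, $ds^2+R^2d\Omega^2=\nu^{-2}\delta_{ij}dx^idx^j$. From now on $e=x/|x|$ and $\nu_r=d\nu/d|x|$. Then $D=\partial_T+V^i\partial_i$ with $V=W\nu e$, and
$$\partial_jV^i=(q+W\nu_r)\delta_{ij}+(p-q)e_ie_j .\tag{11}$$
All background coefficients are analytic on a closed ball $B$ slightly larger than a section of $\mathcal C$.

Let $h=\rho^{\kappa/(1+\kappa)}$ and $m_a=hu_a$. The fluid equations are $u^a\nabla_{[a}m_{b]}=0$ and $\nabla_a(h^{1/\kappa-1}m^a)=0$. On the background $m\propto e^{-\alpha T}dT$ is closed.

A perturbation is a pair $k=\delta g$, $\vartheta=\delta m$, smooth on $\mathcal C$ including its boundary. Its dimensionless components are those of $e^{2T}k$ and $e^{\alpha T}\vartheta$. It is a *mode* if these are proportional to $e^{\lambda T}$. For $\ell\ge2$ there are gauge-invariant variables, local in $(T,s)$, that vanish exactly for pure gauge perturbations [21].

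We put any perturbation into the harmonic gauge $\nabla^ak_{ab}=\frac12\nabla_bk^a{}_a$ by solving a wave equation for the gauge vector, with zero data at $T=0$. The linearized Einstein equations then give $\Box k$ in terms of undifferentiated $k$ and $\vartheta$.

Next we write $\vartheta=d\chi+w$, where $D\chi=\vartheta(D)$ and $\chi=0$ initially. Then $w(D)=0$, and the first fluid equation becomes $\mathcal L_Dw=0$. The second becomes a wave equation for $\chi$ with principal part $[g^{ab}-(1/\kappa-1)u^au^b]\partial_a\partial_b$. Its sources contain at most first derivatives of $k$ and $w$.

Let $\psi$ run over $e^{2T}k_{ab}$ and $e^{\alpha T}\chi$, let $\hat w_i=e^{\alpha T}w_i$, and put $\Phi=(\psi,\hat w)$. We have obtained
$$D^2\psi-c^2\nu^2\Delta\psi=\mathcal A(\Phi,D\psi,\partial\Phi),\qquad D\hat w=\mathcal M\hat w .\tag{12}$$
The speed is $c=1$ for $k$ and $c=\sqrt\kappa$ for $\chi$. The right-hand sides are linear and rotationally covariant, with analytic coefficients independent of $T$.

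We will see that $W>1$ on $\partial B$, so all characteristics leave $B$. The system (12) therefore needs no boundary condition. It generates a strongly continuous semigroup $S(T)$ on
$$\mathcal X_n=\{(\psi,D\psi,\hat w)\in H^{n+1}\times H^n\times H^{n+1}\}.$$
Extending the data from $\mathcal C$ to $B$ does not change the solution in $\mathcal C$.

### C. Diagnostics

For a positive radial weight $\Lambda$, chosen below, we use the energies
$$\mathcal E_n=\int_B\Lambda^{2n}\Big[\sum_\psi\big(|\partial^nD\psi|^2+c^2\nu^2|\partial^{n+1}\psi|^2\big)+|\partial^{n+1}\hat w|^2\Big],\qquad \mathcal E_{-1}=\int_B|\Phi|^2 .$$
Here $|\partial^nf|^2$ is summed over all ordered $n$-tuples of Cartesian indices. The letter $C$ denotes constants that depend only on the background.

## IV. Results

**Theorem.** *Assume (H1)–(H3). There are constants $c_0,C_0>0$ for which the following hold.*

*(i) Every mode with $\ell\ge2$ that is not pure gauge satisfies*
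$$\mathrm{Re}\,\lambda\le C_0-c_0\left(\ell+|\mathrm{Im}\,\lambda|\right).\tag{13}$$

*(ii) For every $N$, every linear perturbation in harmonic gauge is a finite sum of terms $T^je^{\lambda T}\Phi_{\lambda j}(x)$ with $\mathrm{Re}\,\lambda\ge-N$, plus a remainder that is $O(e^{-NT})$ with all derivatives. The sum lies in a fixed finite-dimensional space, and its exponents obey (13) for all $\ell\ge0$. In particular, only finitely many independent modes with $\ell\ge2$ grow.*

*(iii) Suppose that a smooth solution of the full Einstein–Euler equations on $\mathcal C$ deviates from the background by $O(e^{-\sigma T})$ with all derivatives, for some $\sigma>0$. Then, for every $\sigma'<2\sigma$, the gauge-invariant $\ell\ge2$ variables of the deviation equal those of such a finite sum up to $O(e^{-\sigma'T})$.*

### A. Absence of trapping

**Proposition 1.** *Under (H1)–(H3), $p>0$ and $J>0$ for $0\le X\le1$.*

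Thus the light potential is strictly decreasing. So is the sound potential $(\kappa-X)/R^2$ inside the sound cone, since $pX+q(\kappa-X)$ is positive if $q\ge0$ and exceeds $J$ if $q<0$.

*Proof.* By (H2) there are two cases.

* **Case A.** We have $\kappa\le5/8$, and $z$ crosses $1$ inside the sound cone and stays above $1$ up to and including that cone.
* **Case B.** We have $z\le1$ up to the sound cone. Then $F_s=0$ and (7) give $(p_s-\alpha)(p_s+\alpha-1)\le0$, using $z_s>1/3$ from Step 1. With (H3) this forces $\alpha<1/2$, that is, $\kappa>1/3$.

*Step 1: $Y>0$ and $z>1/3$ up to the sound cone.* Near the center $Y>0$, by (4) and $E>1/3$. There $z\le1/3$ would imply $\dot z>0$, which on integrating backward contradicts $z(0)=1/3$.

Now $z-1/3$ obeys a linear equation with source $Y/3$, so it stays positive while $Y\ge0$. At a first zero of $Y$, Eq. (5) would read $(\kappa-X)\dot Y=2XG>0$. This is impossible for $X\le\kappa$.

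*Step 2: $p>0$ up to the sound cone.* At the center $p>0$. At a zero of $p$ with $z\le1$, Eq. (7) gives $F>0$, so $\dot p>0$ by (6). Hence there is no first zero while $z\le1$.

Where $z>1$ and $p=\alpha$, we have $F<0$ and $\dot p<0$. So if $p\le\alpha$ anywhere in the outflow region of case A, then $p_s\le\alpha$. This contradicts (H3).

*Step 3: $p\ge\alpha$ and $Y\ge2$ between the two cones.* The conditions $z\ge1$ and $p>\alpha$ persist while $\kappa<X<1$. Indeed, at $z=1$ they give $Y>2$ and $\dot z>0$. At $z>1$ and $p=\alpha$, Eqs. (6) and (7) give $\dot p>0$. These conditions also imply $Y>2$. This settles the step if $z_s\ge1$.

Suppose that $z_s<1$, so that $\kappa>1/3$. We claim that $F>0$ for $1/3<z<1$ and $0\le Y\le2$. The function $(1+\kappa)F$ is affine in $\kappa$. At $\kappa=1/3$ it equals
$$\tfrac23(Y-3z+1)^2+(3z-1)(1-z)>0 .$$
At $\kappa=1$ it is affine in $Y$, with end values $(z+1)(3z-1)$ and $3(1-z)^2$. The claim follows, and therefore $Y_s>2$.

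In the strip $1/3<z\le1$, $Y>2$ we have
$$F_z<0,\qquad \dot z>2z-G\ge0,\qquad 2p-\alpha Y\ge\alpha(Y-2)>0,\qquad p>\alpha .$$
Since $F_Y=2p-1$, l'Hôpital's rule applied to (5) on the sound cone gives
$$(3p-1)\dot Y=pY(2p-\alpha Y)-F_z\dot z>0 .$$
By (H3), $Y$ therefore increases initially. If it returned to $Y_s$ while $z\le1$, we would have $F(z,Y_s)<F(z_s,Y_s)=0$, and (5) would give $\dot Y>0$. So $Y>2$ until either $X=1$ or $z=1$. In the second event the previous argument takes over.

*Step 4: $I$ has no first zero with $z\ge1$ or with $X\ge\kappa$.* Let $I=0$ at a point with $X\le1$. If $z\ge1$, replacing $X$ by $1$ in (9) gives $\dot I\ge2z-1-\kappa>0$.

If $z<1$ and $X\ge\kappa$, Eq. (8) gives $X(3z-1)=z+\kappa+(X-\kappa)Y$. Since $Y>0$, this implies $2z>1+\kappa$. By (9),
$$(1+\kappa)\dot I\ge(z+\kappa)(2z-1-\kappa)>0 .$$

It remains to treat the infall region inside the sound cone.

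*Step 5: case B.* Here $I_s=2\kappa-(3\kappa-1)z_s>0$. Suppose that $I$ vanishes inside the sound cone, and consider its last zero, where $\dot I\ge0$. At that point $K=\kappa+z+X(1-z)$.

If $z\ge(2+\kappa)/3$, then $K\ge(2+4\kappa)/3$. Otherwise (9) gives $X(1-z)\ge(z+\kappa)(2+\kappa-3z)/(3z-1)$, and so
$$K\ge\frac{(1+\kappa)(z+\kappa)}{3z-1}\ge\frac{2+4\kappa}{3}.$$
In both cases $Kz^{-\alpha}>2\kappa$. By (10) this quantity does not decrease up to the sound cone. But there it equals $2\kappa z_s^{1-\alpha}\le2\kappa$, a contradiction.

*Step 6: case A.* Put
$$b=\frac{2\kappa}{1+\kappa}\le\frac{10}{13},\qquad y=\frac{2+\kappa-3z}{1+\kappa},$$
so that $y=1$ at the center. Let $f(y)=(5y^2+y^3)/3$ for $y\ge0$ and $f=0$ for $y<0$. We claim that $I>\frac{2\kappa}{3}f$ while $z\le1$.

This holds at the center, where $I=\kappa+1/3$. Consider a first point of equality. If $y\le0$, Eq. (9) gives $\dot I>0$, which is impossible.

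If $0<y<1$, set
$$j=\frac{\kappa+z-I}{\kappa}=\frac23\Big[1-f+\frac{2-y}{b}\Big]\ge2.4-2.2y>(1+\kappa)(1-y)=3z-1 .$$
Equation (8) reads $(\kappa-X)(Y-j)=X(j+1-3z)$, so $Y\ge j$.

In $(I-\frac{2\kappa}{3}f)^{\cdot}=\dot I+bf'\dot z$, computed from (4) and (9), both $X$ and $Y$ have nonnegative coefficients. Replacing them by $0$ and $j$ gives
$$\frac{3}{1+\kappa}\Big(I-\frac{2\kappa}{3}f\Big)^{\cdot}\ge\mathcal P(b,y),$$
where
$$\mathcal P=-(2+b-y)\left[y+bf'(1-y)\right]+bf(2y-1)+\tfrac23\left[2-y+b(1-f)\right]L$$
and $L=(1-b)f+(2-y-b/2)f'$. It suffices to show that $\mathcal P>0$.

First, $\mathcal P$ is nonincreasing in $b$. We have
$$\partial_b\mathcal P=f(2y-1)-y-f'(1-y)(2-y+2b)+\tfrac23Z,$$
$$Z=(1-f)L-\left[2-y+b(1-f)\right](f+f'/2).$$

* For $y\le2/3$ we have $f<1$, so $f(2y-1)\le y$ and $Z\le(2-y)f'/2$. The term $\frac23Z$ is then dominated by the third term.
* For $y\ge2/3$ we have $f>5/6$, so $f(2y-1)-y\le f-1$. If $f\le1$, then $Z\le0$. If $f\ge1$, then $L\ge3/2$ gives $\frac23Z\le1-f$.

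Second, expanding at $b=10/13$ gives
$$\mathcal P\big(\tfrac{10}{13},y\big)=\frac{y^3}{4563}\left[\mu(y)-12660\right],\qquad \mu=\frac{324}{y^2}+\frac{5481}{y}+2638y+4640y^2+720y^3 .$$
Here $\mu(3/4)=12776.25$, $\mu'(3/4)=-467$ and $\mu''\ge9280$. Hence $\mu\ge12776.25-467^2/18560>12660$. This proves the claim and the proposition. ∎

### B. Energy estimate

By Proposition 1 we can choose $B$ so that $p>0$ throughout. In particular $W>1$ outside the light cone.

**Proposition 2.** *There are a weight $\Lambda$ and a constant $c_1>0$ such that smooth solutions of (12) satisfy, for all $n\ge1$,*
$$\tfrac12\frac{d\mathcal E_n}{dT}\le(C-c_1n)\,\mathcal E_n+Cn\,\mathcal E_n^{1/2}\sum_{i=1}^{n+1}(Cn)^i\,\mathcal E_{n-i}^{1/2}.\tag{14}$$

*Proof.* Write the wave equations as first-order equations for $D\psi$ and $\partial\psi$. Apply $\partial^n$ to them, and $\partial^{n+1}$ to the equation for $\hat w$. Then integrate by parts. The flux through $\partial B$ has the favorable sign, because $W>1\ge c$ there.

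By analyticity, $i$ derivatives of a coefficient are bounded by $C^{i+1}i!$, and $\binom ni i!\le n^i$. The following terms are therefore bounded by $C\mathcal E_n$ plus the sum in (14):

* terms with two or more derivatives on a principal coefficient;
* all terms from the right-hand sides of (12);
* terms in which the integration by parts falls on $V$ or $\nu$.

The remaining terms are those with exactly one of the $n$ derivatives on a principal coefficient, and those with one derivative on $\Lambda^{2n}$. For each $\psi$ they add up to $-n\int\Lambda^{2n}\sum_\beta Q$, where $\beta$ runs over ordered $(n-1)$-tuples. To write $Q$, set
$$A_j=\partial_j\partial^\beta D\psi,\qquad H_{jk}=c\nu\,\partial_j\partial_k\partial^\beta\psi,\qquad A_e=A\cdot e .$$
Then
$$Q=\partial_jV^i\,(A_iA_j+H_{ik}H_{jk})-2c\nu_rA_e\,\mathrm{tr}H-(V\cdot\partial\ln\Lambda)(|A|^2+|H|^2)+2c\nu\,(\partial_k\ln\Lambda)A_jH_{jk}.$$

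Take $\Lambda=\nu\exp(-\int_0^s\delta\,ds)$, with $\delta$ to be chosen. Using (11),
$$Q=(q+\delta W)(|A|^2+|H|^2)+(p-q)(A_e^2+|He|^2)-2c\delta\,A\cdot He-2c\nu_rN_1 .$$
Here and below
$$N_1=A_e\,\mathrm{tr}H-A\cdot He,\qquad N_2=(\mathrm{tr}H)^2-|H|^2 .$$

These two expressions are built from divergences, since for any functions $\phi,\varphi$
$$\partial_k\phi\,\Delta\varphi-\partial_j\phi\,\partial_j\partial_k\varphi=\partial_k(\phi\Delta\varphi)-\partial_j(\phi\,\partial_j\partial_k\varphi).$$
We may therefore add multiples of $N_1$ and $N_2$ to $Q$. The coefficients must be Lipschitz and vanish near $\partial B$, and that of $N_1$ must vanish at the center. After one integration by parts the cost is at most $Cn^2\mathcal E_{n-1}^{1/2}\mathcal E_n^{1/2}$, which (14) allows.

Now let $\xi=\max(p-q,0)$ and choose $\delta=2\xi W$. Replacing $q$ by $p-\xi=\min(p,q)$ in the part of $Q$ that involves $q$ can only decrease it. Rearranging, we obtain
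$$\begin{aligned}
Q+2c(\nu_r-\xi W)N_1+\xi W^2N_2\ \ge\ &\tilde J\,(|A|^2+|H|^2)\\
&+\xi\left[W^2|A|^2-2cW A\cdot He+|He|^2\right]\\
&+\xi\left[W^2(\mathrm{tr}H)^2-2cWA_e\,\mathrm{tr}H+A_e^2\right],
\end{aligned}$$
where $\tilde J=p-\xi+\xi W^2$. Both brackets are nonnegative because $c\le1$. For $W\le1$ we have $\tilde J=\min(p,J)$, and for $W\ge1$ we have $\tilde J\ge p$. By Proposition 1, $\tilde J$ has a positive minimum $c_1$ on $B$.

We cut off the coefficients of $N_1$ and $N_2$ in a thin layer next to $\partial B$, where $W>1$. The error is bounded by a constant times $|A|^2+|H|^2$. Adding to $\delta$ a function $\delta_1\ge0$ supported in $\{W>1\}$ increases $Q$ by at least $\delta_1(W-1)(|A|^2+|H|^2)$. A large $\delta_1$ in the layer therefore absorbs the error.

For $\hat w$ the same form $Q$ arises with $H=0$, and $Q\ge\tilde J|A|^2$ directly. One weight thus serves all the fields, and (14) follows. ∎

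### C. Damping of modes

*Eigenvalues of (12).* Let $\Phi\propto e^{\lambda T}$ be a smooth nonzero solution of (12) with angular number $\ell$. Put $\mathcal N=\max(\ell,|\lambda|)$ and $n=\lfloor\varepsilon\mathcal N\rfloor$, with a small constant $\varepsilon$. We claim that, for large $\mathcal N$,
$$\mathcal E_{j-1}^{1/2}\le\frac{C}{\mathcal N}\,\mathcal E_j^{1/2}\qquad(0\le j\le n),\tag{15}$$
with $C$ independent of $\varepsilon$.

Suppose that $\mathcal N=\ell$. The fields in $\mathcal E_{j-1}$ are tensors of rank at most $j+2$. Their Cartesian components therefore contain only spherical harmonics of degree at least $\ell-j-2\ge\ell/2$. The Poincaré inequality on each sphere gives (15).

Suppose instead that $\mathcal N=|\lambda|$. Solving the differentiated equations for the time derivatives, and bounding the coefficients as before, gives
$$|\lambda|\,\mathcal E_{j-1}^{1/2}\le C\sum_{i=0}^{j+1}(Cn)^i\,\mathcal E_{j-i}^{1/2}.$$
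By induction on $j$, the terms with $i\ge1$ add up to at most $2C^2n\,\mathcal E_{j-1}^{1/2}$. For small $\varepsilon$ this is absorbed on the left, and (15) follows again.

By (15), $\mathcal E_n>0$, and the last term in (14) is at most $C\varepsilon n\mathcal E_n$. Fixing $\varepsilon$ small enough, we obtain $\mathrm{Re}\,\lambda\le C-c_1n/2$. This is (13) for large $\mathcal N$. Bounded $\mathcal N$ is covered by enlarging $C_0$.

*Expansion in modes.* For fixed $n$, Eq. (14) and Gronwall's inequality give
$$\|S(T)\Phi\|_{\mathcal X_n}\le C_ne^{(C-c_1n)T}\|\Phi\|_{\mathcal X_n}+C_{n,T}\|\Phi\|_{\mathcal X_{n-1}} .$$
The embedding $\mathcal X_n\subset\mathcal X_{n-1}$ is compact. By Hennion's theorem [22], the essential spectral radius of $S(T)$ is then at most $e^{(C-c_1n)T}$.

Choose $n$ with $c_1n-C>N$. The structure theorem for quasi-compact semigroups (Ref. [23], Sec. V.3) states that the spectrum of the generator in $\mathrm{Re}\,\lambda\ge-N$ consists of finitely many eigenvalues of finite algebraic multiplicity. It also states that $S(T)$ decays faster than $e^{-NT}$ on the complementary invariant subspace.

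For different large $n$ the spectral projections agree on the smoother space, which is dense. Since they have finite rank, their ranges coincide and consist of smooth functions. The eigenvalues therefore obey (13), and the expansion in (ii) holds with all derivatives.

*Physical modes.* Take a mode with $\ell\ge2$ that is not pure gauge. Transform it to harmonic gauge and expand it, with $N>-\mathrm{Re}\,\lambda$. Its gauge-invariant variables are nonzero, proportional to $e^{\lambda T}$, and unchanged by the transformation. So $\lambda$ is an eigenvalue of (12) with the same $\ell$, which proves (i).

The same comparison places the gauge-invariant variables of all growing modes in one finite-dimensional space. This completes (ii).

*Nonlinear solutions.* The deviation in (iii) solves the linearized equations with sources that are at least quadratic, and hence $O(e^{-2\sigma T})$ with all derivatives. The linear gauge transformation and the splitting of Section III B turn these equations into (12), with sources of the same size. We extend the sources smoothly to $B$, preserving this bound.

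Choose $N$ with $\sigma'<N<2\sigma$ and apply Duhamel's formula. On the complementary subspace the solution is $O(e^{-NT})$. On the finite-dimensional subspace we integrate the source from $T=\infty$, which converges because $N<2\sigma$. This leaves a homogeneous solution plus $O(e^{-NT})$.

The homogeneous solution satisfies the harmonic gauge condition, because the full solution does and the remainder decays faster. It therefore solves the linearized Einstein–Euler equations. Passing to gauge-invariant variables proves (iii). ∎

## V. Summary and Discussion

We have shown that a self-similar solution with properties (H1)–(H3) traps neither light nor sound, and that its aspherical modes are damped at a rate that grows at least linearly with $\ell$ and with the frequency. The order in $\ell$ cannot be improved, since the axial velocity perturbations of Ref. [5] have exactly
$$\lambda=\frac{2(1-3\kappa)-(1+3\kappa)\ell}{3(1+\kappa)} .$$

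These results put three elements of the simulations of Ref. [6] on an analytic footing. First, late-time deformations are sums of damped or growing oscillations, with no continuous spectrum and no slower tail. Second, all sufficiently high multipoles decay faster than any given $\ell=2$ mode, as was assumed there. Third, in an evolution that converges as in (iii), the asymptotic frequencies and damping rates are the linear eigenvalues, independently of the initial asphericity.

For $\kappa\gtrsim0.49$, where the quadrupole grows, the instability involves only finitely many multipoles. The smooth linear perturbations with $\ell\ge2$ that decay therefore form a subspace of finite codimension for stiff fluids as well.

The theorem has three limitations. The existence of the critical solution and the properties (H1)–(H3) are taken from earlier numerical work. Part (iii) assumes convergence to the critical solution and does not establish it. Finally, we have not evaluated $c_0$ and $C_0$. We therefore do not determine the sign of $\mathrm{Re}\,\lambda$ at low $\ell$, or the threshold $\kappa\simeq0.49$, and we do not show that $\ell\le5$ contains every growing mode. For each $\kappa$, Eq. (13) confines that remaining question to finitely many $\ell$ and a bounded region of the $\lambda$ plane.
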